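\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\zn}{{\mathbb{Z}^n}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Plog}{\mathcal{P}^{\log}(\rn)}
\newcommand{\Clog}{C^{\log}_{\rm loc}(\rn)}
\newcommand{\lqLp}{\ell_{q(\cdot)}(L_{p(\cdot)})}
\newcommand{\Lplq}{L_{p(\cdot)}(\ell_{q(\cdot)})}
\newcommand{\spc}[4]{{#1}^{#2(\cdot)}_{#3(\cdot),#4(\cdot)}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\emb}{\hookrightarrow}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\title{Necessary and sufficient conditions for Franke-Jawerth embeddings with variable exponents}
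\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the variable exponents satisfy $s_0-n/p_0=s_1-n/p_1$ on $\rn$. The Jawerth and Franke embeddings
\[
\spc{F}{s_0}{p_0}{q}\emb \spc{B}{s_1}{p_1}{p_0}\quad\text{and}\quad \spc{B}{s_0}{p_0}{p_1}\emb \spc{F}{s_1}{p_1}{q}
\]
are known under the assumption $\inf(s_0-s_1)>0$. We show that they hold if and only if $s_0\ge s_1$ and the function
\[
\Bigl(\frac1{p_0}-\frac1q\Bigr)_+\log\Bigl(e+\frac1{s_0-s_1}\Bigr),\quad\text{respectively}\quad
\Bigl(\frac1{q}-\frac1{p_1}\Bigr)_+\log\Bigl(e+\frac1{s_0-s_1}\Bigr),
\]
is bounded. So a uniform gap is not necessary, while the pointwise inequality $s_0>s_1$ is not sufficient. The latter answers a question of Gon\c{c}alves, Kempka and Vyb\'iral.

More generally, we determine all embeddings between Besov and Triebel-Lizorkin spaces with variable exponents $p_0\le p_1$. For $\inf(1/p_0-1/p_1)>0$ we also characterize the embeddings between 2-microlocal spaces with two arbitrary admissible weight sequences.
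\end{abstract}

\section{Introduction}

Triebel-Lizorkin spaces $\spc{F}{s}{p}{q}$ in which all three parameters depend on the point of $\rn$ were introduced by Diening, H\"ast\"o and Roudenko \cite{DHR}. The matching Besov spaces $\spc{B}{s}{p}{q}$ are due to Almeida and H\"ast\"o \cite{AH}. Both scales are contained in the 2-microlocal scales studied by Kempka \cite{Kem} and by Almeida and Caetano \cite{AC1,AC2}. We ask when exactly one of these spaces is embedded in another.

For constant exponents the answer is classical. If $s_0-n/p_0=s_1-n/p_1$ and $s_0>s_1$, then Jawerth \cite{Jaw} and Franke \cite{Fra} proved that
\[
F^{s_0}_{p_0,q}\emb B^{s_1}_{p_1,p_0}\quad\text{and}\quad B^{s_0}_{p_0,p_1}\emb F^{s_1}_{p_1,q}
\]
for every $q$, and Sickel and Triebel \cite{ST} showed that the fine indices of the Besov spaces cannot be improved. If $s_0=s_1$, the same embeddings require $q\le p_0$ and $q\ge p_1$, respectively. A proof of the Franke-Jawerth embeddings by sequence spaces and rearrangements was found by Vyb\'iral \cite{Vyb08}. There are also versions for Morrey spaces \cite{HS}, Muckenhoupt weights \cite{MV}, Herz spaces \cite{Dri} and Lorentz spaces \cite{SeT}.

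With variable exponents, the gap $s_0(x)-s_1(x)$ can be positive in one region and vanish, or tend to zero, in another. The known results deal with the two extreme situations. Either the fine indices are ordered and no gap is needed, as in the Sobolev embeddings of \cite{Vyb09,AH,AC2}, or the fine index of the $F$-space is arbitrary and the gap is uniformly positive. A result of the second kind was obtained in \cite{Vyb09} for two $F$-spaces. It was sharpened by Gon\c{c}alves, Kempka and Vyb\'iral as follows. In this introduction $p_i,q_i,q\in\Plog$ and $s_i\in\Clog$, and both lower indices of every $F$-space are bounded.

\begin{theorem}[\cite{GKV}]\label{thm:GKV}
Suppose that
\begin{equation}\label{eq:line}
s_0(x)-\frac n{p_0(x)}=s_1(x)-\frac n{p_1(x)},\qquad x\in\rn,
\end{equation}
and $\inf_{x}(s_0(x)-s_1(x))>0$. Then
\begin{equation}\label{eq:FJ}
\spc{F}{s_0}{p_0}{q}\emb \spc{B}{s_1}{p_1}{p_0}\quad\text{and}\quad \spc{B}{s_0}{p_0}{p_1}\emb \spc{F}{s_1}{p_1}{q}.
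\end{equation}
\end{theorem}

The first open problem in \cite[Section 6]{GKV} asks for an example showing that the uniform gap cannot be weakened to $s_0(x)>s_1(x)$, on $\rn$ and for functions supported in the unit cube. Necessary conditions for variable Sobolev embeddings were studied recently in \cite{ADGK}, but they concern the geometry of an underlying metric measure space. We know of no earlier characterization of the exponents for which \eqref{eq:FJ} holds.

The deciding condition turns out to be
\begin{equation}\label{eq:L}
\sup_{x\in\rn}\Bigl(\frac1{q_1(x)}-\frac1{q_0(x)}\Bigr)_+\log\Bigl(e+\frac1{s_0(x)-s_1(x)}\Bigr)<\infty,
\end{equation}
where $q_0$ and $q_1$ are the fine indices of the source and the target. We put $1/0=\infty$ and $0\cdot\infty=0$, so \eqref{eq:L} requires $q_0(x)\le q_1(x)$ wherever $s_0(x)=s_1(x)$.

\begin{theorem}\label{thm:intro}
Suppose that \eqref{eq:line} holds.
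\begin{enumerate}
\item[\rm(i)] $\spc{F}{s_0}{p_0}{q_0}\emb\spc{B}{s_1}{p_1}{q_1}$ if and only if $s_0\ge s_1$, $p_0\le q_1$ and \eqref{eq:L} holds.
\item[\rm(ii)] $\spc{B}{s_0}{p_0}{q_0}\emb\spc{F}{s_1}{p_1}{q_1}$ if and only if $s_0\ge s_1$, $q_0\le p_1$ and \eqref{eq:L} holds.
\item[\rm(iii)] $\spc{F}{s_0}{p_0}{q_0}\emb\spc{F}{s_1}{p_1}{q_1}$ if and only if $s_0\ge s_1$ and \eqref{eq:L} holds.
\end{enumerate}
\end{theorem}

A uniform gap makes \eqref{eq:L} automatic, so Theorem \ref{thm:GKV} is a special case. Theorem \ref{thm:intro} in turn follows from our main result, Theorem \ref{thm:main} with Corollary \ref{cor:main}. There \eqref{eq:line} is dropped, and all four combinations of $B$ and $F$ are characterized under the sole assumption $p_0\le p_1$.

The proofs in \cite{GKV} pass through an intermediate space whose integrability exponent is a constant multiple of $p_0$ or $p_1$, and this needs the uniform gap. We argue pointwise instead and do not use the constant exponent theorem. We write the coefficients as products of powers of summable and integrable factors, as in the theory of Calder\'on products, and build a factorization for the target from one for the source. Several ingredients come from elsewhere. The use of rearrangements and the freezing of exponents on dyadic cubes follow \cite{Vyb08,Vyb09,GKV}. Splitting a sum at a level that depends on the point is Hedberg's idea \cite{Hed}. Our slowly varying majorants are a polynomial version of Tao's frequency envelopes \cite{Tao}. The test sequences are localized forms of those familiar from constant exponents, cf.\ \cite{ST}.

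Section \ref{sec:not} fixes the notation and reduces the problem to sequence spaces, and Section \ref{sec:fac} contains the factorization. The main theorem is proved in Section \ref{sec:main}, which ends with the examples requested in \cite{GKV}. Section \ref{sec:2ml} treats 2-microlocal spaces, and Section \ref{sec:open} describes what remains open.

\section{Notation and definitions}\label{sec:not}

All spaces are defined on $\rn$. We write $t_+=\max(t,0)$ and $\br{k}=1+|k|$, and note that
\[
\br{k+l}\le\br k\br l,\qquad \sum_{k\ge0}\br k^{-2}\le2,\qquad \sum_{k\in\mathbb Z}\br k^{-2}\le3.
\]
We agree that $t^0=1$ for all $t\ge0$, that $t^\infty=0$ for $0\le t\le1$, and that $t^\infty=\infty$ for $t>1$. The constants hidden in $\lesssim$ and $\sim$ never depend on points, on levels, or on the function or sequence being estimated. For $j\in\nat_0$ and $m\in\zn$ let $Q_{j,m}=2^{-j}(m+[-\frac12,\frac12)^n)$, with characteristic function $\chi_{j,m}$.

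A real function $\phi$ belongs to $\Clog$ if
\[
|\phi(x)-\phi(y)|\le \frac{c}{\log(e+1/|x-y|)}\qquad\text{for all }x,y\in\rn.
\]
Such a function is bounded, and
\begin{equation}\label{eq:freeze}
t^{\phi(x)}\sim t^{\phi(y)}\qquad\text{if }|x-y|\lesssim2^{-j}\text{ and }|\log t|\lesssim\br j.
\end{equation}
The class $\Plog$ consists of all $p:\rn\to(0,\infty]$ such that $1/p\in\Clog$ and $|1/p(x)-c_\infty|\lesssim1/\log(e+|x|)$ for some constant $c_\infty$. We put $p^-=\inf p>0$ and $p^+=\sup p$.

The quasi-norm of $L_{p(\cdot)}$ is $\inf\{t>0:\varrho_{p(\cdot)}(h/t)\le1\}$, where $\varrho_{p(\cdot)}(h)=\int|h(x)|^{p(x)}dx$. For a sequence $h=(h_j)_{j\in\nat_0}$ of functions, $\|h\mid\Lplq\|$ is the $L_{p(\cdot)}$ quasi-norm of $x\mapsto\|(h_j(x))_j\mid\ell_{q(x)}\|$. Finally, $\|h\mid\lqLp\|$ is the infimum of all $t>0$ with
\[
\sum_{j=0}^\infty\inf\bigl\{\nu>0:\varrho_{p(\cdot)}\bigl(t^{-1}\nu^{-1/q(\cdot)}h_j\bigr)\le1\bigr\}\le1 .
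\]

Fix a smooth radial function $\varphi_0$ which equals $1$ for $|\xi|\le1$, equals $0$ for $|\xi|\ge2$, and decreases strictly in between. Let $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$.

\begin{definition}\label{def:spaces}
Let $p,q\in\Plog$ and $s\in\Clog$.
\begin{enumerate}
\item[\rm(i)] The quasi-norms of $f\in\mathcal S'(\rn)$ in $\spc Bspq$ and $\spc Fspq$ are those of $(2^{js(\cdot)}(\varphi_j\widehat f)^\vee)_j$ in $\lqLp$ and $\Lplq$, respectively. For the $F$-space we require $p^+,q^+<\infty$.
\item[\rm(ii)] The quasi-norms of $\gamma=(\gamma_{j,m})_{j\in\nat_0,m\in\zn}$ in $\spc bspq$ and $\spc fspq$ are those of
\begin{equation}\label{eq:h}
h_j(x)=2^{js(x)}\sum_{m\in\zn}|\gamma_{j,m}|\chi_{j,m}(x),\qquad j\in\nat_0,
\end{equation}
in $\lqLp$ and $\Lplq$, respectively. For the $f$-space we require $p^+<\infty$.
\end{enumerate}
Each space consists of the elements with finite quasi-norm.
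\end{definition}

These restrictions on the exponents are in force whenever a space is mentioned. The letter $A$ stands for a $B$- or $F$-space and $a$ for the corresponding sequence space. We call $\gamma$ \emph{finite} if it has finitely many non-zero entries. By monotone convergence, an embedding between sequence spaces needs to be checked only on finite sequences.

A $(K,d)$-atom for $Q_{j,m}$ is a $C^K$-function $\psi_{j,m}$, supported in the closed cube with centre $2^{-j}m$ and side length $d2^{-j}$, such that $|D^\alpha\psi_{j,m}|\le2^{j|\alpha|}$ for $|\alpha|\le K$ and, if $j\ge1$, $\int x^\alpha\psi_{j,m}(x)\,dx=0$ for $|\alpha|<K$. We quote the following facts from \cite[Section 4]{AC2}, \cite[Theorem 3.1]{AC1} and \cite[Lemma 3.4]{AC1}, in this order. Those papers also describe the earlier versions.

\begin{theorem}\label{thm:known}
Let $A=\spc Aspq$, and let $K$, $d$ and $L$ be large enough.
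\begin{enumerate}
\item[\rm(i)] For $\gamma\in a$ and $(K,d)$-atoms $\psi_{j,m}$, the series $f=\sum_{j,m}\gamma_{j,m}\psi_{j,m}$ converges in $\mathcal S'(\rn)$ and $\|f\mid A\|\lesssim\|\gamma\mid a\|$. Every $f\in A$ has such a representation with $\|\gamma\mid a\|\lesssim\|f\mid A\|$.
\item[\rm(ii)] One obtains an equivalent quasi-norm on $A$ by replacing $(\varphi_j\widehat f)^\vee(x)$ with
$\varphi_j^*f(x)=\sup_y|(\varphi_j\widehat f)^\vee(y)|(1+2^j|x-y|)^{-L}$.
\item[\rm(iii)] The map $(h_j)_j\mapsto(\sum_k2^{-|j-k|}|h_k|)_j$ is bounded on $\lqLp$ and on $\Lplq$.
\end{enumerate}
\end{theorem}

Since we want necessary conditions too, we need the passage to sequence spaces in both directions. The argument is standard.

\begin{proposition}\label{prop:transfer}
Let $A_0,A_1$ be function spaces as in Definition \ref{def:spaces}, with sequence spaces $a_0,a_1$. Then $A_0\emb A_1$ if and only if $a_0\emb a_1$.
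\end{proposition}

\begin{proof}
Take $K$, $d$ and $L$ large enough for both spaces. If $a_0\emb a_1$, then $A_0\emb A_1$ by Theorem \ref{thm:known}(i).

For the converse, let $\Phi$ and $\Psi$ be the $n$-fold tensor powers of a real Daubechies scaling function and wavelet of high order \cite{Dau}. Put $\psi_{0,m}=\Phi(\cdot-m)$ and $\psi_{j,m}=\Psi(2^j\cdot-m)$ for $j\ge1$. These functions are orthogonal, have squared $L_2$-norm $2^{-jn}$, and are $(K,d)$-atoms up to a fixed factor if $d$ is large. It suffices to show that for finite $\gamma$ and $i=0,1$,
\begin{equation}\label{eq:wavelet}
\|f\mid A_i\|\sim\|\gamma\mid a_i\|,\qquad\text{where }f=\sum_{j,m}\gamma_{j,m}\psi_{j,m}.
\end{equation}
The upper bound for $f$ is Theorem \ref{thm:known}(i). For the lower bound let $\widetilde\varphi_k=\varphi_{k-1}+\varphi_k+\varphi_{k+1}$ with $\varphi_{-1}=0$. Then
\[
\gamma_{j,m}=2^{jn}\int f\psi_{j,m}\,dy=2^{jn}\sum_{k=0}^\infty\int(\varphi_k\widehat f)^\vee\,(\widetilde\varphi_k\widehat\psi_{j,m})^\vee dy .
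\]
Taylor's formula and the vanishing moments give, for every $M$, the usual estimate
\[
|(\widetilde\varphi_k\widehat\psi_{j,m})^\vee(y)|\le c_M2^{-K|j-k|}\bigl(1+2^{\min(j,k)}|y-2^{-j}m|\bigr)^{-M},
\]
cf.\ \cite[Lemma 3.3]{FJ}. With $M>L+n$ we get
\[
|\gamma_{j,m}|\lesssim\sum_{k=0}^\infty2^{-(K-L-n)|j-k|}\varphi_k^*f(x),\qquad x\in Q_{j,m}.
\]
Moreover $2^{js_i(x)}\le2^{c|j-k|}2^{ks_i(x)}$. If $K\ge L+n+c+1$, parts (ii) and (iii) of Theorem \ref{thm:known} complete the proof.
\end{proof}

\section{Factorization in the sequence spaces}\label{sec:fac}

From now on we write $u=1/p$ and $v=1/q$, and we usually omit the variable $x$. The constants in this section depend only on $n$, $p^-$, $q^-$, the local log-H\"older constants of $s,u,v$ and, for $f$-spaces, on $p^+$.

\begin{lemma}\label{lem:upper}
Let $h_j,g_j,g,\lambda_j$ be non-negative measurable functions and let $\mu_j>0$.
\begin{enumerate}
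\item[\rm(i)] If $h_j\lesssim\mu_j^vg_j^u$, $\sum_j\mu_j\lesssim1$ and $\sup_j\int g_j\lesssim1$, then $\|h\mid\lqLp\|\lesssim1$.
\item[\rm(ii)] If $\|(h_j)_j\mid\ell_q\|\lesssim g^u$ pointwise and $\int g\lesssim1$, then $\|h\mid\Lplq\|\lesssim1$. The pointwise bound holds if $h_j\lesssim g^u\lambda_j^v$ and $\sum_j\lambda_j\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $u$ and $v$ are bounded, we may rescale and assume that all constants in the hypotheses equal one. The claims then follow from the definitions, since $\varrho_{p(\cdot)}(g^u)\le\int g$ and $\|(\lambda_j^v)_j\mid\ell_q\|\le1$.
\end{proof}

For functions of the form \eqref{eq:h} there is a converse with additional information. Call a sequence $(\mu_j)_{j\in\nat_0}$ \emph{regular} if
\begin{equation}\label{eq:regular}
\sum_j\mu_j\le14,\qquad \mu_j\ge\br j^{-2},\qquad \mu_i\le\br{i-j}^2\mu_j\qquad(i,j\in\nat_0).
\end{equation}
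Every non-negative sequence with $\sum_j\nu_j\le4$ has a regular majorant, namely
\[
\mu_j=\br j^{-2}+\sum_i\nu_i\br{i-j}^{-2}.
\]

\begin{lemma}\label{lem:factor}
Let $\gamma$ be finite, $\|\gamma\mid\spc aspq\|<1$, and let $h_j$ be given by \eqref{eq:h}.
\begin{enumerate}
\item[\rm(i)] If $a=b$, there are a regular sequence $\mu$ and measurable functions $g_j$ such that, everywhere on $\rn$,
\[
h_j\lesssim\mu_j^vg_j^u,\qquad 0\le g_j\le2^{jn},\qquad\int g_j\le1.
\]
\item[\rm(ii)] If $a=f$, put $g=\|(h_j)_j\mid\ell_q\|^p$, so that $\int g\le1$. There are a regular sequence $\mu$ and measurable functions $\lambda_j\ge0$ with $\sum_j\lambda_j\le1$ such that, everywhere on $\rn$,
\[
h_j\le g^u\lambda_j^v,\qquad h_j\lesssim(2^{jn}\mu_j)^u,
\]
and the sets $E_j=\{g>2^{jn}\mu_j\}$ satisfy $|E_j|<2^{-jn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:freeze} we have $h_j(x)\sim h_j(y)$ for $x,y\in Q_{j,m}$.

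(i) There are $\nu_j>0$ with $\sum_j\nu_j\le2$ and $\varrho_{p(\cdot)}(\nu_j^{-v}h_j)\le1$. Let $\mu$ be a regular majorant of $\nu$ and put $\widetilde h_j=\mu_j^{-v}h_j$. Then $\varrho_{p(\cdot)}(\widetilde h_j)\le1$, so each $Q_{j,m}$ contains a point $y$ with $\widetilde h_j(y)\le2^{jnu(y)}$. Since $|\log\mu_j|\lesssim\br j$, \eqref{eq:freeze} gives $\widetilde h_j\lesssim2^{jnu}$ on the whole cube. Put $g_j=\min(\widetilde h_j^{\,p},2^{jn})$. Where $u>0$ we have $g_j^u=\min(\widetilde h_j,2^{jnu})\gtrsim\widetilde h_j$, and where $u=0$ we have $g_j^u=1\gtrsim\widetilde h_j$.

(ii) Put $\lambda_j=(h_j/g^u)^q$ where $q<\infty$ and $g>0$, and $\lambda_j=0$ elsewhere. This gives the first inequality. Let $g^*$ be the non-increasing rearrangement of $g$, and let
\[
\nu_j=2^{-jn}g^*(2^{-jn-1})\le4\int_{2^{-jn-2}}^{2^{-jn-1}}g^*(t)\,dt.
\]
Then $\sum_j\nu_j\le4$. For a regular majorant $\mu$ of $\nu$ we have $|E_j|\le2^{-jn-1}$. Hence each $Q_{j,m}$ contains a point $y\notin E_j$. For $x\in Q_{j,m}$ we conclude from \eqref{eq:freeze} that
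\[
h_j(x)\lesssim h_j(y)\le g(y)^{u(y)}\le(2^{jn}\mu_j)^{u(y)}\lesssim(2^{jn}\mu_j)^{u(x)}.\qedhere
\]
\end{proof}

As a first application, we freeze all three exponents on a whole block of levels.

\begin{lemma}\label{lem:local}
Let $z\in\rn$, $N\in\nat$, $R=z+[0,2^{-N})^n$ and $I_N=\{2N+1,\dots,3N\}$. Suppose that $\gamma_{j,m}=0$ unless $j\in I_N$ and $Q_{j,m}\subset R$. Then, uniformly in $z$ and $N$,
\[
\|\gamma\mid\spc aspq\|\sim\|\gamma\mid a^{s(z)}_{p(z),q(z)}\|.
\]
\end{lemma}

\begin{proof}
Let $(s,u,v)$ denote either the variable or the constant triple of exponents, and $(s',u',v')$ the other one. On $R$ they differ by $O(1/N)$. Let $h_j$ and $h_j'$ be the corresponding functions \eqref{eq:h}. They vanish unless $j\in I_N$ and $x\in R$, and $h_j\sim h_j'$. Assume that the quasi-norm for the first triple is less than one, and apply Lemma \ref{lem:factor}.

If $a=b$, then $h_j\lesssim\mu_j^v(g_j+\chi_R)^u$. For $j\in I_N$ the logarithms of both bases are $O(N)$ on $R$. Therefore $h'_j\lesssim\mu_j^{v'}(g_j+\chi_R)^{u'}$.

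If $a=f$, the bound $h_j\lesssim2^{jnu}$ gives $g^u\lesssim N^v2^{3Nnu}$, so $g\le2^{cN}$ because $p^+<\infty$. Thus the same reasoning applies to $h_j\le(g+\chi_R)^u(\lambda_j+\br j^{-2})^v$.

In both cases Lemma \ref{lem:upper} bounds the quasi-norm for the second triple.
\end{proof}

\section{Franke-Jawerth embeddings -- the exact conditions}\label{sec:main}

For $i=0,1$ let $a_i$ be either $\spc b{s_i}{p_i}{q_i}$ or $\spc f{s_i}{p_i}{q_i}$. The two choices are independent. We put $u_i=1/p_i$, $v_i=1/q_i$ and
\[
r_i=\begin{cases}q_i&\text{if $a_i$ is a $b$-space},\\ p_i&\text{if $a_i$ is an $f$-space}.\end{cases}
\]
The result is expressed by the bounded functions
\begin{equation}\label{eq:param}
\begin{gathered}
\delta=\frac1{p_0}-\frac1{p_1},\qquad\tau=s_0-s_1,\qquad\sigma=\tau-n\delta,\\
\beta=\Bigl(\frac1{q_1}-\frac1{q_0}\Bigr)_+,\qquad\rho=\Bigl(\frac1{r_1}-\frac1{r_0}\Bigr)_+ .
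\end{gathered}
\end{equation}
Thus $\tau$ is the gap in smoothness, and \eqref{eq:line} means that $\sigma=0$.

\begin{theorem}\label{thm:main}
Let $p_0\le p_1$ on $\rn$. Then $a_0\emb a_1$ if and only if
\begin{equation}\label{eq:cond}
\sigma\ge0,\qquad\sup_{x\in\rn}\rho(x)\log\Bigl(e+\frac1{\sigma(x)}\Bigr)<\infty,\qquad
\sup_{x\in\rn}\beta(x)\log\Bigl(e+\frac1{\tau(x)}\Bigr)<\infty .
\end{equation}
\end{theorem}

The proof of sufficiency uses \eqref{eq:cond} only through one inequality.

\begin{lemma}
If $p_0\le p_1$ and \eqref{eq:cond} holds, then for all integers $0\le k\le j$ and uniformly on $\rn$,
\begin{equation}\label{eq:key}
2^{-j\tau}2^{(j-k)n\delta}\lesssim\br j^{-2\rho}\br k^{-2\beta-2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma\ge0$ and $k\le j$, the left-hand side equals
\[
2^{-j\sigma-kn\delta}\le2^{-j\sigma/2}\,2^{-k\tau/2}\,2^{-kn\delta/2}.
\]
At a point with $\rho>0$ we have $\sigma>0$ and $\br j\le(e+1/\sigma)(1+j\sigma)$. By \eqref{eq:cond},
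\[
\br j^{2\rho}\lesssim(1+j\sigma)^{2\sup\rho}\lesssim2^{j\sigma/2}.
\]
Where $\rho=0$ this is trivial. In the same way $\br k^{2\beta}\lesssim2^{k\tau/2}$. Finally, $(\br k^22^{-kn/2})^\delta\lesssim1$, because $\delta$ is non-negative and bounded.
\end{proof}

In the next two subsections we assume $p_0\le p_1$ and \eqref{eq:cond}. We take a finite $\gamma$ with $\|\gamma\mid a_0\|<1$ and define $h_j$ by \eqref{eq:h} with $s=s_0$. We have to bound $(2^{-j\tau}h_j)_j$ in the mixed space that belongs to $a_1$. We shall use without comment that $t^{\theta'}\lesssim t^\theta$ if $0<t\lesssim1$ and $0\le\theta\le\theta'\lesssim1$.

\subsection{Jawerth embedding}

\begin{proof}[Proof of sufficiency when $a_0$ is an $f$-space]
\emph{Step 1: two pointwise estimates.} Take $g,\lambda_j,\mu_j,E_j$ from Lemma \ref{lem:factor}(ii). Since $2^{jn}\mu_j\to\infty$, each $x$ lies in only finitely many $E_j$. Put
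\[
J(x)=\min\{i\in\nat_0:x\notin E_i\},\qquad\Lambda_j(x)=\lambda_j(x)+\br{j-J(x)}^{-2}.
\]
Then $\sum_j\Lambda_j\le4$. The bound $h_j\lesssim(2^{jn}\mu_j)^{u_0}$ and \eqref{eq:key} with $k=0$ give
\begin{equation}\label{eq:on}
2^{-j\tau}h_j\lesssim\br j^{-2\rho}\mu_j^{u_0}2^{jnu_1}\le\mu_j^{\rho+u_0}2^{jnu_1}.
\end{equation}
We use this on $E_j$. If $x\notin E_j$, then $k=j-J(x)$ lies between $0$ and $j$, and by \eqref{eq:regular}
\[
g(x)\le2^{(j-k)n}\mu_{j-k}\le2^{(j-k)n}\br k^2\mu_j.
\]
We insert this into the factor $g^\delta$ of $h_j\le g^\delta g^{u_1}\Lambda_j^{v_0}$ and apply \eqref{eq:key}. Since $\br j^{-2}\le\mu_j$, $\br k^{-2}\le\Lambda_j$ and $v_0+\beta\ge v_1$, we obtain
\begin{equation}\label{eq:off}
2^{-j\tau}h_j\lesssim\br j^{-2\rho}\br k^{-2\beta}\mu_j^\delta g^{u_1}\Lambda_j^{v_0}
\lesssim\mu_j^{\rho+\delta}g^{u_1}\Lambda_j^{v_1}\qquad\text{outside }E_j.
\end{equation}

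\emph{Step 2: the target is a $b$-space.} Here $\rho=(v_1-u_0)_+$, so $\rho+u_0\ge v_1$. Define
\[
M_j=\mu_j+\int g\Lambda_j\,dx,\qquad G_j=g+\frac{g\Lambda_j}{M_j}+2^{jn}\chi_{E_j}.
\]
Then $\sum_jM_j\le18$ and $\int G_j\le3$. By Lemma \ref{lem:upper}(i) it is enough to show that
\begin{equation}\label{eq:goal}
2^{-j\tau}h_j\lesssim M_j^{v_1}G_j^{u_1}.
\end{equation}
On $E_j$ this follows from \eqref{eq:on}. Outside $E_j$ put $\theta=\min(u_1,v_1)$. Then \eqref{eq:off} gives
\[
2^{-j\tau}h_j\lesssim M_j^{\rho+\delta}g^{u_1-\theta}(g\Lambda_j)^\theta\le M_j^{\rho+\delta+\theta}G_j^{u_1}.
\]
We have $\rho+\delta+\theta\ge v_1$. This is clear if $\theta=v_1$, and if $\theta=u_1$ the sum equals $\rho+u_0$. This proves \eqref{eq:goal}.

\emph{Step 3: the target is an $f$-space.} Now $u_1\ge1/p_1^+>0$. Fix $x$. By \eqref{eq:off}, the terms $2^{-j\tau}h_j(x)$ with $x\notin E_j$ have $\ell_{q_1}$ quasi-norm $\lesssim g^{u_1}$. If there are other terms, let $i$ be the largest index with $x\in E_i$. For $j=i-l$ with $l\ge0$, \eqref{eq:on} and \eqref{eq:regular} give
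\[
2^{-j\tau}h_j\lesssim(2^{jn}\mu_j)^{u_1}\le\bigl(2^{-ln}\br l^2\,2^{in}\mu_i\bigr)^{u_1}\le\bigl(2^{-ln}\br l^2\bigr)^{u_1}g^{u_1}.
\]
The factor in front of $g^{u_1}$ decays geometrically in $l$, uniformly in $x$. Since $q_1^->0$, we get $\|(2^{-j\tau}h_j)_j\mid\ell_{q_1}\|\lesssim g^{u_1}$, and Lemma \ref{lem:upper}(ii) applies.
\end{proof}

\subsection{Franke embedding}

\begin{proof}[Proof of sufficiency when $a_0$ is a $b$-space]
\emph{Step 1: a pointwise estimate.} Take $\mu_j,g_j$ from Lemma \ref{lem:factor}(i). Let $k_j(x)$ be the largest $k\in\{0,\dots,j\}$ with $g_j(x)\le2^{(j-k)n}$. It exists because $g_j\le2^{jn}$. Put $\omega=v_0+\rho=\max(v_0,1/r_1)$. From $h_j\lesssim\mu_j^{v_0}g_j^\delta g_j^{u_1}$ and \eqref{eq:key} we get
\begin{equation}\label{eq:b}
2^{-j\tau}h_j\lesssim\br{k_j}^{-2\beta}y_j,\qquad\text{where }y_j=\mu_j^\omega g_j^{u_1}.
\end{equation}

\emph{Step 2: the target is a $b$-space.} Then $\omega\ge v_1$, so $y_j\lesssim\mu_j^{v_1}g_j^{u_1}$, and Lemma \ref{lem:upper}(i) applies.

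\emph{Step 3: the target is an $f$-space.} Now $\omega=\max(v_0,u_1)$ and $u_1\ge1/p_1^+>0$. The function $G=\sum_j\mu_jg_j$ satisfies $\int G\le14$. Fix $x$. Writing $y_j=\mu_j^{\omega-u_1}(\mu_jg_j)^{u_1}$ and using H\"older's inequality, we find
\begin{equation}\label{eq:y}
\|y\mid\ell_{q_0}\|\le\|y\mid\ell_{1/\omega}\|\le\Bigl(\sum_j\mu_j\Bigr)^{\omega-u_1}G^{u_1}\lesssim G^{u_1}.
\end{equation}
We sort the finitely many levels with $h_j(x)>0$ into the disjoint classes
\[
S_k=\{j:h_j(x)>0,\ k_j(x)=k\},\qquad k\in\nat_0.
\]
For non-empty $S_k$ let $j(k)=\max S_k$. We claim that this level dominates its class. Let $j=j(k)-l\in S_k$ with $l\ge1$. Then $j(k)>j\ge k$, so the maximality of $k_{j(k)}=k$ gives $g_{j(k)}>2^{(j(k)-k-1)n}$. Hence
\[
g_j\le2^{(j-k)n}\le2^{(1-l)n}g_{j(k)},\qquad\mu_j\le\br l^2\mu_{j(k)},
\]
and therefore $y_j\le\br l^{2\omega}2^{(1-l)nu_1}y_{j(k)}$. The decay in $l$ is geometric, uniformly in $x$, so
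\[
\|(y_j)_{j\in S_k}\mid\ell_{q_1}\|\lesssim y_{j(k)}.
\]
We combine this with \eqref{eq:b}, apply H\"older's inequality in $k$ (recall that $v_0+\beta\ge v_1$), and use \eqref{eq:y}. With $k$ running over the non-empty classes,
\[
\|(2^{-j\tau}h_j)_j\mid\ell_{q_1}\|\lesssim\bigl\|(\br k^{-2\beta}y_{j(k)})_k\mid\ell_{q_1}\bigr\|
\le\Bigl(\sum_{k\ge0}\br k^{-2}\Bigr)^\beta\|y\mid\ell_{q_0}\|\lesssim G^{u_1}.
\]
Lemma \ref{lem:upper}(ii) completes the proof.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Assume $a_0\emb a_1$. Fix $z$ and $N$, and let $R$ and $I_N$ be as in Lemma \ref{lem:local}. In this proof all exponents are evaluated at $z$. By that lemma we may compute the quasi-norms of the following two sequences with these constant exponents. All constants are independent of $z$ and $N$.

\emph{Step 1: disjoint cubes.} Divide $R$ into $2^{Nn}\ge N$ half-open cubes of side length $2^{-2N}$. Each of them contains a cube $Q_{j,m}$ of every level $j>2N$. So we can choose pairwise disjoint cubes $Q_{j,m_j}\subset R$, $j\in I_N$. Let $\gamma_{j,m_j}=2^{-j(s_0-nu_0)}$, and let all other entries be zero. By disjointness, for $b$- and $f$-spaces alike,
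\[
\|\gamma\mid a_0\|\sim N^{1/r_0},\qquad\|\gamma\mid a_1\|\sim\|(2^{-j\sigma})_{j\in I_N}\mid\ell_{r_1}\|.
\]
It follows that
\begin{equation}\label{eq:test1}
N^{1/r_1-1/r_0}\min_{j\in I_N}2^{-j\sigma}\lesssim1.
\end{equation}

\emph{Step 2: all cubes.} Let $\gamma_{j,m}=2^{-js_0}$ if $j\in I_N$ and $Q_{j,m}\subset R$, and $\gamma_{j,m}=0$ otherwise. Since $j\ge N+2$, the chosen cubes of each level cover the cube concentric with $R$ of half its side length. Hence, again for both types of spaces,
\[
\|\gamma\mid a_0\|\lesssim N^{v_0}|R|^{u_0},\qquad\|\gamma\mid a_1\|\gtrsim N^{v_1}|R|^{u_1}\min_{j\in I_N}2^{-j\tau}.
\]
Thus
\begin{equation}\label{eq:test2}
N^{v_1-v_0}\,2^{Nn\delta}\min_{j\in I_N}2^{-j\tau}\lesssim\frac{\|\gamma\mid a_1\|}{\|\gamma\mid a_0\|},
\end{equation}
and the right-hand side is bounded by the norm of the embedding.

\emph{Step 3: conclusion.} Letting $N\to\infty$ in \eqref{eq:test1} shows that $\sigma\ge0$. As $\delta\ge0$, also $\tau\ge0$. Now \eqref{eq:test1} and \eqref{eq:test2} give
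\[
N^\rho\le C2^{3N\sigma}\quad\text{and}\quad N^\beta\le C2^{3N\tau}\qquad\text{for all }N\in\nat.
\]
If $\sigma=0$, the first inequality forces $\rho=0$. If $\sigma>0$, choose $N=\lceil e+1/\sigma\rceil$. Then $N\sigma\le1+4\sup\sigma$, so $\rho\log(e+1/\sigma)$ is bounded independently of $z$. The pair $\beta,\tau$ is treated in the same way.
\end{proof}

\begin{remark}\label{rem:line}
If $\sigma=0$ on $\rn$, the assumption $p_0\le p_1$ is itself necessary for $a_0\emb a_1$. Indeed, \eqref{eq:test2} was derived without it. If $\tau(z)=n\delta(z)<0$, the left-hand side of \eqref{eq:test2} is at least $N^{v_1-v_0}2^{N|\tau|}$, which is unbounded in $N$.
\end{remark}

\subsection{Function spaces and examples}

Proposition \ref{prop:transfer} turns Theorem \ref{thm:main} into a statement on function spaces.

\begin{corollary}\label{cor:main}
For $i=0,1$ let $p_i,q_i\in\Plog$ and $s_i\in\Clog$, with $p_0\le p_1$. Let either $A_i=\spc B{s_i}{p_i}{q_i}$ and $r_i=q_i$, or $A_i=\spc F{s_i}{p_i}{q_i}$ with $p_i^+,q_i^+<\infty$ and $r_i=p_i$. Then $A_0\emb A_1$ if and only if the functions \eqref{eq:param} satisfy \eqref{eq:cond}.
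\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Here $\sigma=0$, so $s_0\ge s_1$ is equivalent to $p_0\le p_1$. This is necessary by Proposition \ref{prop:transfer} and Remark \ref{rem:line}. When it holds, Corollary \ref{cor:main} applies. The second condition in \eqref{eq:cond} becomes $r_0\le r_1$, and the third is \eqref{eq:L}.
\end{proof}

In both examples below we prescribe a function $\tau$ with $0\le\tau\le1/2$ and put
\[
s_0=\tau,\qquad s_1=0,\qquad p_0=1,\qquad 1/p_1=1-\tau/n.
\]
Then \eqref{eq:line} holds and $p_1^+\le2$.

\begin{example}[The whole space]
Let $\vartheta>0$ and $\tau(x)=\exp(-\log^\vartheta(e+|x|))$. Then $s_0(x)>s_1(x)$ for every $x$, but $\inf(s_0-s_1)=0$. For the first and the second embedding in \eqref{eq:FJ} we choose, respectively,
\[
\frac1{q(x)}=\frac1{p_0(x)}-\frac1{2\log(e+|x|)}\qquad\text{and}\qquad\frac1{q(x)}=\frac1{p_1(x)}+\frac1{2\log(e+|x|)}.
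\]
All exponents are bounded and Lipschitz continuous, and $p_1,q\in\Plog$. The expression in \eqref{eq:L} is comparable to $\log^{\vartheta-1}(e+|x|)$. Hence each embedding holds if and only if $\vartheta\le1$. For $\vartheta\le1$ we obtain embeddings without a uniform gap, although the fine index of the source exceeds that of the target at every point. For $\vartheta>1$ we obtain the counterexamples asked for in \cite{GKV}.
\end{example}

\begin{example}[The unit cube]
Let $\tau(x)=\frac12\min(|x|,1)$, so that $s_0>s_1$ except at the corner $0$ of the unit cube. Take $q=2$ in the first embedding of \eqref{eq:FJ} and $q=1/2$ in the second. In both cases $v_1-v_0\ge1/2$. Let $\gamma$ be the sequence in \eqref{eq:test2} for $z=2^{-N}(1,\dots,1)$, and let $f_N$ be the associated function in \eqref{eq:wavelet}. Its support lies within distance $c2^{-2N}$ of $R$, hence in $(0,1)^n$ for large $N$. Since $N\tau(z)\to0$,
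\[
\|f_N\mid A_1\|\gtrsim N^{1/2}\|f_N\mid A_0\|.
\]
So both embeddings fail even for functions supported in the open unit cube, on which $s_0>s_1$. On the closed cube, pointwise and uniform positivity of $s_0-s_1$ are the same condition, by continuity.
\end{example}

\section{Embeddings of 2-microlocal spaces}\label{sec:2ml}

\begin{definition}
A sequence $\bm w=(w_j)_{j\in\nat_0}$ of positive measurable functions is \emph{admissible} if there are $\alpha\ge0$ and real numbers $\alpha_1\le\alpha_2$ such that, for all $j$, $x$ and $y$,
\[
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad2^{\alpha_1}w_j(x)\le w_{j+1}(x)\le2^{\alpha_2}w_j(x).
\]
The spaces $A^{\bm w}_{p(\cdot),q(\cdot)}$ and $a^{\bm w}_{p(\cdot),q(\cdot)}$ are obtained from Definition \ref{def:spaces} by writing $w_j(x)$ for $2^{js(x)}$.
\end{definition}

Theorem \ref{thm:known} is proved in \cite{AC1,AC2} in this generality. Proposition \ref{prop:transfer} and Lemma \ref{lem:factor} also remain valid, because their proofs use only that $w_j\le2^{c|j-k|}w_k$ and that $w_j(x)\sim w_j(y)$ for $x,y\in Q_{j,m}$.

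The 2-microlocal result in \cite{GKV} concerns weights with $w^0_j/w^1_j=2^{jn\delta}$ and a uniform gap between $p_0$ and $p_1$. Part (i) below replaces the gap by the exact condition. Part (ii) keeps a gap but needs no relation between the weights. It is a variable exponent counterpart of the weighted criteria in \cite{KLSS,MV}. A sufficient condition of a similar form, for $p_0=p_1$ and with a constant summability exponent, appears in \cite[Section 5]{AC1}.

\begin{theorem}
For $i=0,1$ let $\bm w^i$ be admissible and let $A_i$ be $B^{\bm w^i}_{p_i(\cdot),q_i(\cdot)}$ or $F^{\bm w^i}_{p_i(\cdot),q_i(\cdot)}$. Define $r_i,\delta,\beta,\rho$ as in Section \ref{sec:main}.
\begin{enumerate}
\item[\rm(i)] Let $p_0\le p_1$ and $w^0_j/w^1_j\sim2^{j\tau}$ for some $\tau\in\Clog$, and put $\sigma=\tau-n\delta$. Then $A_0\emb A_1$ if and only if \eqref{eq:cond} holds.
\item[\rm(ii)] Let $\inf\delta>0$ and put $W_j=2^{jn\delta}w_j^1/w_j^0$. Then $A_0\emb A_1$ if and only if there are $C>0$ and a summable sequence of positive numbers $\kappa_j$ such that
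\begin{equation}\label{eq:W}
W_j(x)\le C\kappa_j^{\rho(x)}\qquad\text{for all }j\in\nat_0,\ x\in\rn.
\end{equation}
\end{enumerate}
The same statements hold for the sequence spaces.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:transfer} it suffices to consider the sequence spaces $a_0,a_1$.

(i) The map $(\gamma_{j,m})\mapsto(w_j^1(2^{-j}m)\gamma_{j,m})$ is an isomorphism of $a_0$ and $a_1$ onto the corresponding spaces with smoothness $\tau$ and $0$. Now apply Theorem \ref{thm:main}.

(ii) For $p\in\Plog$ let $X_i(p)$ be the $b$-space with exponents $p,r_i$ and weights $2^{jn(1/p-u_i)}w^i_j$. Part (i) with $\sigma=0$ shows that
\begin{equation}\label{eq:sandwich}
a_i\emb X_i(p)\ \text{ if }\inf(u_i-1/p)>0,\qquad X_i(p)\emb a_i\ \text{ if }\inf(1/p-u_i)>0.
\end{equation}
It also gives $a_1\emb X_1(\infty)$, since $\inf u_1>0$ if $a_1$ is an $f$-space, while the fine indices agree if $a_1$ is a $b$-space.

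\emph{Sufficiency.} Let $1/p=(u_0+u_1)/2$. By \eqref{eq:sandwich} it is enough to prove $X_0(p)\emb X_1(p)$. The quotient of the weights of $X_1(p)$ and $X_0(p)$ is $W_j$. If $\gamma$ is finite and $\|\gamma\mid X_0(p)\|<1$, then Lemma \ref{lem:factor}(i) and \eqref{eq:W} give
\[
W_jh_j\lesssim\kappa_j^\rho\mu_j^{1/r_0}g_j^{1/p}\lesssim(\kappa_j+\mu_j)^{1/r_1}g_j^{1/p},
\]
and Lemma \ref{lem:upper}(i) applies.

\emph{Necessity.} Let $1/p=1+u_0$. Then $X_0(p)\emb a_0\emb a_1\emb X_1(\infty)$. Take a finite set $I\subset\nat_0$ and, for $j\in I$, points $x_j\in Q_{j,m_j}$ and numbers $t_j\in[\br j^{-2},1]$ with $\sum_{j\in I}t_j\le2$. Let the only non-zero entries of $\gamma$ be
\[
\gamma_{j,m_j}=t_j^{1/r_0(x_j)}\,2^{jnu_0(x_j)}/w_j^0(x_j),\qquad j\in I.
\]
By \eqref{eq:freeze}, the functions $h_j$ for the space $X_0(p)$ satisfy $h_j\lesssim t_j^{1/r_0}(2^{jn}\chi_{j,m_j})^{1/p}$. Hence $\|\gamma\mid X_1(\infty)\|\lesssim\|\gamma\mid X_0(p)\|\lesssim1$. We apply Lemma \ref{lem:factor}(i) in $X_1(\infty)$, evaluate at $x_j$ and normalize the regular sequence. This yields $\nu_j>0$ with $\sum_j\nu_j=1$ and
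\begin{equation}\label{eq:nu}
W_j(x_j)\,t_j^{1/r_0(x_j)}\le C_0\,\nu_j^{1/r_1(x_j)},\qquad j\in I,
\end{equation}
where $C_0$ does not depend on $I$, $x_j$ or $t_j$. The choice $I=\{j\}$, $t_j=1$ shows that $W_j\le C_0$. So we may define
\[
\kappa_j'=\inf\{t\in(0,1]:W_j(x)\le C_0t^{\rho(x)}\text{ for all }x\in\rn\}.
\]
Suppose that $\sum_j\kappa_j'=\infty$. The series still diverges when restricted to those $j$ with $\kappa_j'\ge2\br j^{-2}$. Choose a finite set $I$ of such indices for which the numbers $t_j=\kappa_j'/2$ satisfy $1\le\sum_{j\in I}t_j\le2$. For $j\in I$ there is $x_j$ with $W_j(x_j)>C_0t_j^{\rho(x_j)}$. Since $W_j\le C_0$, we have $\rho(x_j)>0$, and so $\rho(x_j)=1/r_1(x_j)-1/r_0(x_j)$. Now \eqref{eq:nu} gives $t_j<\nu_j$ for all $j\in I$, which contradicts $\sum_{j\in I}t_j\ge1$. Therefore $\kappa'$ is summable, and \eqref{eq:W} holds with $\kappa_j=\kappa_j'+2^{-j}$.
\end{proof}

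\section{Open problems}\label{sec:open}

Two cases are not covered by our results.

\begin{enumerate}
\item The assumption $p_0\le p_1$ is necessary for constant exponents and, by Remark \ref{rem:line}, under \eqref{eq:line}. It is not necessary in general, and without it the answer changes. Let $s_0=\min(|x|,1)$, $s_1=0$, $p_0=1$, $1/p_1=1+(1-|x|)_+$, $q_0=2$ and $q_1=1$. With $g=\|(h_j)_j\mid\ell_2\|$, the Cauchy-Schwarz inequality gives
\[
\sum_j2^{-j\tau}h_j\lesssim\tau^{-1/2}g\lesssim\bigl(g+|x|^{-2/3}\chi_{\{|x|<1\}}\bigr)^{1/p_1},\qquad x\ne0.
\]
So the $F$-spaces are embedded, although $\tau(0)=0<\beta(0)$. Which integral condition replaces \eqref{eq:cond} on the set $\{p_0>p_1\}$?

\item Characterize the embeddings of 2-microlocal spaces when the two weight sequences are unrelated and $\inf(1/p_0-1/p_1)=0$. Such a criterion would have to contain both \eqref{eq:cond} and \eqref{eq:W}.
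\end{enumerate}

\end{document}
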